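\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\dla}{\,\mathrm{d}\lambda}

\begin{document}

\title[The Weil height and the box principle]
{The Allcock--Vaaler theorem\\ by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Vaaler showed that the group of nonzero algebraic numbers modulo
torsion, completed with respect to the Weil height, is the space of integrable
functions of integral zero on the places of $\oQ$. Their proof, and the later
one of Fili and Miner, rest on the $S$-unit theorem. We prove the result with
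one application of the box principle and one of the product formula. Units,
class groups and duality are not used. The corresponding results for $L^p$ and
$C_0$ follow from the same estimate.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k\subseteq\oQ$ denotes a finite Galois extension of $\Q$. For a
place $v$ of $k$ we write $k_v$ for the completion, and $\|\ \|_v$ for the
absolute value in $v$ whose restriction to $\Q$ is one of the standard absolute
values. The absolute value $\|\ \|_y$ at a place $y$ of $\oQ$ is normalized in
the same way. Let $Y$ be the set of places of $\oQ$. We call the subsets
\[
Y(k,v)=\{y\in Y: y|v\}
\]
\emph{cells}. They form a basis of compact open sets for a Hausdorff topology on
$Y$, and the Borel $\sigma$-algebra $\B$ carries exactly one measure $\lambda$
such that
\begin{equation}\label{measure}
\lambda\bigl(Y(k,v)\bigr)=\frac{[k_v:\Q_v]}{[k:\Q]}
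\end{equation}
for every cell. These facts are recalled in section 2.

To a nonzero algebraic number $\alpha$ we attach the function
\[
f_\alpha(y)=\log\|\alpha\|_y
\]
on $Y$. If $\alpha$ lies in $k$, then $f_\alpha$ is constant on each cell
$Y(k,v)$ and vanishes on all but finitely many of them. By \eqref{measure}, the
product formula takes the form
\begin{equation}\label{product}
\int_Y f_\alpha\dla=0,
\end{equation}
and the absolute logarithmic Weil height is
\begin{equation}\label{height}
h(\alpha)=\int_Y\max(f_\alpha,0)\dla=\tfrac12\|f_\alpha\|_{L^1}.
\end{equation}
Put
\[
\F=\bigl\{f_\alpha:\alpha\in\oQ^\times\bigr\},\qquad
\X=\Bigl\{F\in L^1(Y,\B,\lambda):\int_Y F\dla=0\Bigr\},
\]
all functions being real valued. Then $\F\subseteq\X$ by \eqref{product}. Since
$f_{\alpha\beta}=f_\alpha+f_\beta$ and roots can be extracted in $\oQ$, the set
$\F$ is a vector space over $\Q$. Our purpose is to give a short proof of the
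main theorem of Allcock and Vaaler \cite[Theorem 1]{AV}.

\begin{theorem}\label{thm1}
The closure of $\F$ in $L^1(Y,\B,\lambda)$ is $\X$.
\end{theorem}

Let $\G$ be the quotient of $\oQ^\times$ by the roots of unity. By Kronecker's
theorem and \eqref{height}, the map $\alpha\mapsto f_\alpha$ identifies $\G$,
normed by $2h$, with $\F$. So Theorem \ref{thm1} says that the completion of
$\G$ is isometrically isomorphic to the real Banach space $\X$. We also recover
the two companion results \cite[Theorems 2 and 3]{AV}.

\begin{theorem}\label{thm2}
For $1<p<\infty$, the closure of $\F$ in $L^p(Y,\B,\lambda)$ is the whole space.
\end{theorem}

\begin{theorem}\label{thm3}
The closure of $\F$ in the supremum norm is the space $C_0(Y)$ of continuous
functions that vanish at infinity.
\end{theorem}

The proof in \cite{AV} is by duality. The Hahn--Banach theorem reduces
Theorem~\ref{thm1} to the uniqueness of the weights in the product formula of a
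number field, and this is deduced from the $S$-unit theorem. (For related
uniqueness statements see \cite[Section 10]{BDHS}.) Fili and Miner \cite{FM}
proved a version with prescribed support, from which Theorem \ref{thm1} follows.
Their argument avoids duality: they approximate a locally constant function of
integral zero directly, by a rational combination of the functions attached to
$S$-units. In both proofs the arithmetic is supplied by the $S$-unit theorem.

The proof below does without that theorem. The point is that for functions of
integral zero, approximation from one side is already approximation in $L^1$.
For certain step functions $g$ of integral zero, the box principle yields
numbers $\alpha$ with
\[
f_\alpha\le(\log t)\,g+u,
\]
where $t$ is arbitrarily large and $u$ is a fixed integrable function. By the
product formula, the gap between the two sides has the same integral as $u$.
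Hence $f_\alpha/\log t\to g$ in $L^1$.

The ingredients are classical. The counting argument of Lemma \ref{box} is
Dirichlet's. Lemmas of this kind, and the use of the product formula to turn
upper bounds into lower bounds, are the usual first step toward the unit
theorem, as in Artin and Whaples \cite{AW}. Closest to our argument is a proof
of the unit theorem by Bost and K\"unnemann \cite{BK}, who take small sections
of high powers of a hermitian line bundle of degree zero and rescale their
logarithms; see also Moriwaki \cite{M}. The projection at the end of section 3
is a variant of one in \cite{FM}.

Our contribution is the observation that this first step, applied at a single
place, is enough for Theorem \ref{thm1}. To reach the $S$-unit theorem one has to
go on: one uses the finiteness of the set of ideals of bounded norm to extract
units from the numbers $\alpha$, and then proves that enough of these units are
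independent. None of that is needed here, since the $L^1$-norm absorbs the
unwanted prime factors of $\alpha$. The saving is visible in the analogous
setting of a complex projective curve. There Lemma \ref{box} corresponds to
Riemann's inequality, which always holds, while the $S$-unit theorem fails
whenever $S$ consists of two points whose difference has infinite order in the
Jacobian.

\section{Preliminary lemmas}

This section contains routine facts about $Y$ and $\lambda$. We include them so
that no result of \cite{AV} has to be assumed. For the elementary properties of
places and heights, including the product formula, see \cite[Chapter 1]{BG}.

A place of $\oQ$ is the same thing as a compatible choice of a place in each
field $k$. Each cell is therefore an inverse limit of nonempty finite sets, and
so it is compact and Hausdorff in the topology generated by the cells. If
$k\subseteq k'$, there is a finite disjoint decomposition
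\begin{equation}\label{refine}
Y(k,v)=\bigcup_{w|v}Y(k',w).
\end{equation}
By passing to a compositum, any finitely many cells can thus be cut into cells
of a single field. It follows that the cells form a basis, and that their finite
unions form a ring of sets $\U$. There are only countably many cells, so $\U$
generates $\B$.

We use the extension theorem of measure theory in the following form
\cite[\S13, Theorems A and D]{H}. A $\sigma$-finite measure on a ring of sets
extends uniquely to the generated $\sigma$-ring, and every set of finite measure
in that $\sigma$-ring differs from a suitable member of the ring by a set of
arbitrarily small measure.

\begin{lemma}\label{exist}
There is exactly one measure $\lambda$ on $\B$ that satisfies \eqref{measure}.
\end{lemma}

\begin{proof}
The weights \eqref{measure} are additive in \eqref{refine}, because
$\sum_{w|v}[k'_w:k_v]=[k':k]$. So they define a finite, finitely additive
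function on $\U$. It is countably additive, since a compact set is not a
disjoint union of infinitely many nonempty open sets. Now apply the extension
theorem.
\end{proof}

By uniqueness, $\lambda$ is the measure considered in \cite{AV}. We write
$\chi_v$ for the characteristic function of the cell $Y(k,v)$. In particular,
$\chi_\infty$ is the characteristic function of the set $Y(\Q,\infty)$ of all
archimedean places, and its integral is $1$.

\begin{lemma}\label{step}
As $k$ and $v$ vary, the functions $\chi_v$ span a dense subspace of
$L^p(Y,\B,\lambda)$ for $1\le p<\infty$, and a dense subspace of $C_0(Y)$.
\end{lemma}

\begin{proof}
The characteristic functions of sets of finite measure span a dense subspace of
$L^p$, and the extension theorem approximates these sets by members of $\U$.
This gives the first assertion. Given $F$ in $C_0(Y)$ and $\epsilon>0$, cover
the compact set $\{|F|\ge\epsilon\}$ by finitely many cells on each of which $F$
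varies by at most $\epsilon$. By \eqref{refine} we may take them disjoint.
Replacing $F$ by one of its values on each of these cells, and by $0$ elsewhere,
changes it by at most $\epsilon$.
\end{proof}

\section{The completion of $\G$}

Fix $k$ and a place $v$ of $k$, and put
\[
d=[k:\Q],\qquad m=[k_v:\Q_v],\qquad g_v=m\chi_\infty-d\chi_v.
\]
By \eqref{measure}, the function $g_v$ has integral zero.

\begin{lemma}\label{box}
There is a constant $c>0$, depending only on $k$, such that for infinitely many
integers $t\ge2$ some $\alpha$ in $k^\times$ satisfies
\begin{equation}\label{upper}
f_\alpha\le(\log t)\,g_v+c\chi_\infty\quad\text{everywhere on }Y.
\end{equation}
\end{lemma}

\begin{proof}
Choose algebraic integers $\omega_1,\dots,\omega_d$ that form a basis of $k$
over $\Q$, and choose $B\ge1$ with $\sum_i\|\omega_i\|_w\le B$ at each
archimedean place $w$ of $k$. The set
\[
A=\{a_1\omega_1+\dots+a_d\omega_d: a_i\in\Z,\ 0\le a_i\le t^m\}
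\]
has more than $t^{dm}$ elements. The difference $\alpha$ of any two of them
satisfies
\begin{equation}\label{trivial}
\|\alpha\|_w\le Bt^m\quad\text{if }w\mid\infty,\qquad
\|\alpha\|_w\le1\quad\text{if }w\nmid\infty.
\end{equation}
We choose two distinct elements that are close at $v$.

If $v$ lies over a prime $q$, let $t$ be any power of $q$. The valuation ring
$O_v$ of $k_v$ is a free $\Z_q$-module of rank $m$
\cite[Chapter II, Proposition 3]{S}, so $O_v/t^dO_v$ has $t^{dm}$ elements. Two
elements of $A$ lie in the same residue class, and their difference satisfies
\[
\|\alpha\|_v\le\|t^d\|_v=t^{-d}.
\]

If $v$ is archimedean, then $k_v$ is the Euclidean space $\R^m$ with $m=1$ or
$2$, and $A$ lies in the cube $[-Bt^m,Bt^m]^m$. Cut this cube into $t^{dm}$
cubes of side $2Bt^{m-d}$. Two elements of $A$ lie in the same small cube, and
their difference satisfies
\[
\|\alpha\|_v\le2\sqrt m\,Bt^{m-d}\le3Bt^{m-d}.
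\]

In either case, the bound at $v$ and the bounds \eqref{trivial} at the places
$w\ne v$ give \eqref{upper} with $c=\log(3B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\E$ be the closure of $\F$ in $L^1$. It lies in the closed subspace $\X$,
and it is a real vector space because $\F$ is a rational one.

Take $t$ and $\alpha$ as in Lemma \ref{box}. The function
$(\log t)g_v+c\chi_\infty-f_\alpha$ is nonnegative, so its $L^1$-norm is its
integral. That integral is $c$, because both $g_v$ and $f_\alpha$ have integral
zero. By the triangle inequality,
\begin{equation}\label{key}
\Bigl\|g_v-\frac{f_\alpha}{\log t}\Bigr\|_{L^1}\le\frac{2c}{\log t}.
\end{equation}
Letting $t\to\infty$ shows that $g_v$ belongs to $\E$, for every $k$ and $v$.

Now consider the continuous linear map
\[
P:L^1\to L^1,\qquad PF=F-\Bigl(\int_YF\dla\Bigr)\chi_\infty.
\]
It sends each $\chi_v$ to $-g_v/d$, which is in $\E$. By Lemma \ref{step} it
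therefore sends all of $L^1$ into $\E$. Since $P$ is the identity on $\X$, we
get $\X\subseteq\E$.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

Let $V$ be either $L^p(Y,\B,\lambda)$ with $1<p<\infty$, or $C_0(Y)$, in which
case we put $p=\infty$. The closure $\E_p$ of $\F$ in $V$ is again a real vector
space.

The function $H=g_v-f_\alpha/\log t$ in \eqref{key} is constant on each cell
$Y(k,w)$, and each of these cells has measure at least $1/d$. Hence
\[
\sup|H|\le d\,\|H\|_{L^1},\qquad\text{and}\qquad
\int_Y|H|^p\dla\le\bigl(\sup|H|\bigr)^{p-1}\|H\|_{L^1}\quad\text{if }p<\infty.
\]
So \eqref{key} shows that $H\to0$ in $V$ as $t\to\infty$. Thus every $g_v$
belongs to $\E_p$.

In particular, taking $k=\Q$, we find that $g_q=\chi_\infty-\chi_q$ is in $\E_p$
for each prime $q$. If $q_1,\dots,q_n$ are distinct primes, then
\[
\chi_\infty-\frac1n\sum_{j=1}^ng_{q_j}=\frac1n\sum_{j=1}^n\chi_{q_j}
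\]
has norm $n^{-1+1/p}$ in $V$. This tends to $0$ as $n\to\infty$, because $p>1$.
Therefore $\E_p$ contains $\chi_\infty$, and with it every function
$\chi_v=(m\chi_\infty-g_v)/d$. Lemma \ref{step} now gives $\E_p=V$, which proves
both theorems. \qed

\end{document}
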